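\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}

\title[Rigidity and symmetry breaking near the Rankine vortex]{On the rigidity and symmetry breaking of uniformly rotating vortex patches near the Rankine vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study simply connected uniformly rotating vortex patches for all angular velocities $0<\Omega<\frac12$ at once. We prove that a patch whose boundary is within $\delta(1-2\Omega)$ of the unit circle, or which differs from the unit disk by area at most $\delta(1-2\Omega)^2$, is a disk or a Kelvin wave. Here $\delta$ is an absolute constant. The first threshold is optimal up to the constant: we construct rotating patches with no rotational symmetry at distance $O(1-2\Omega)$ from the disk, with $\Omega\to\frac12$. In particular, no neighborhood of the Rankine vortex contains only disks, ellipses and Kelvin waves.
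\end{abstract}

\maketitle

\section{Introduction}

We consider the 2D incompressible Euler equations in vorticity form,
\begin{equation}\label{euler}
\omega_t+\mathbf u\cdot\nabla\omega=0,\qquad \mathbf u=\nabla^\perp(\cN*\omega),\qquad \cN=\tfrac1{2\pi}\log|\cdot|.
\end{equation}
Bounded integrable data have unique global solutions \cite{Y}, and the characteristic function of a set remains a characteristic function. Little is known about the long-time behavior of these patches, even near the circular one, the Rankine vortex. Rigidly rotating patches are among the possible end states, so it is natural to ask which of them lie near the disk.

\subsection{The V-states and main results}
Let $\cD$ be a bounded open set which has connected boundary and is the interior of its closure, for instance a Jordan domain. No further regularity is assumed. We call $\cD$ a \emph{V-state} with angular velocity $\Omega$ if, for a suitable constant, the relative stream function
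\[
\Psi=\cN*\chi_{\cD}-\tfrac\Omega2|X|^2-\mathrm{const}
\]
vanishes on $\partial\cD$. This expresses that the patch rotates rigidly about the origin under \eqref{euler}. Noncircular V-states with regular boundary have $0<\Omega<\frac12$ \cite{GPSY}.

The classical examples are the Kirchhoff ellipses. For each $m\ge2$, a branch of $m$-fold symmetric V-states bifurcates from the disk \cite{Bu,HMV,CCG}. Hassainia, Masmoudi and Wheeler \cite[Theorem 1.1]{HMW} extended it to a continuous curve $\mathscr C_m=\{(\cD_s,\Omega_s):s\ge0\}$ with the following properties.
\begin{itemize}
\item $\cD_0$ is the unit disk $\mathbb D$, and $\Omega_0=\frac{m-1}{2m}$.
\item For $s>0$, $\partial\cD_s$ is an analytic polar graph which is even, $\frac{2\pi}m$-periodic and strictly decreasing on $[0,\frac\pi m]$.
\item $\min_{\partial\cD_s}\partial_r\Psi\to0$ as $s\to\infty$.
\end{itemize}
A \emph{Kelvin $m$-wave} is a rotated and dilated copy of some $\cD_s$ with $s>0$.

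The closest earlier result is due to Y.~Huang \cite{H}: if $|\cD\triangle\mathbb D|$ and $|\Omega-\frac14|$ are small, then $\cD$ is a disk or an ellipse. That paper also states the analogous assertions near any other fixed $\Omega_0\ne\frac12$, with a smallness threshold depending on $\Omega_0$ in an unspecified way. Park \cite{P} had proved rigidity near the disk for small $\Omega$. He also showed that for large $m$ the whole curve $\mathscr C_m$ lies within $O(1/m)$ of the disk. At the same distance from the disk, D.~Huang, Tong and Zheng \cite{HTZ} recently constructed $m$-fold symmetric V-states with corners.

These results leave open whether the assumption on $\Omega$ can be dropped, that is, whether every V-state close to the disk is a disk or a Kelvin wave. The difficulty is at $\Omega=\frac12$, where the bifurcation points accumulate and the number of nearly resonant modes is unbounded. We answer this question in the negative and find the scale at which rigidity ends. The first result is a classification which is uniform in $\Omega$.

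\begin{theorem}\label{T1}
For every $\tau\in(0,\frac14]$ there is $\delta>0$, depending only on $\tau$, with the following property. Let $\cD$ be a V-state with angular velocity $\Omega\in(0,\frac12)$ such that
\begin{equation}\label{sandwich}
B_{1-\delta(1-2\Omega)}\subset\cD\subset B_{1+\delta(1-2\Omega)}.
\end{equation}
Then $\cD$ is a disk, or a Kelvin $m$-wave for some $m\ge2$ with $|m(1-2\Omega)-1|\le\tau$. If $m=2$, it is an ellipse.
\end{theorem}

The classification also holds in the weak topology of \cite{H}.

\begin{theorem}\label{T2}
Theorem \ref{T1} remains true if \eqref{sandwich} is replaced by
\[
|\cD\triangle\mathbb D|\le\delta(1-2\Omega)^2.
\]
\end{theorem}

The last result shows that rigidity fails once $\delta$ in \eqref{sandwich} is replaced by a large constant.

\begin{theorem}\label{T3}
There is a constant $C$ such that, for every sufficiently large prime $m$, there is a V-state $\cD$ bounded by a $C^{1,\frac12}$ Jordan curve with
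\[
\frac1{Cm}\le1-2\Omega\le\frac Cm,\qquad B_{1-C/m}\subset\cD\subset B_{1+C/m},
\]
which is not invariant under any nontrivial rotation. In particular it is not a disk, an ellipse or a Kelvin wave.
\end{theorem}

V-states with little symmetry were known to bifurcate from eccentric ellipses \cite{CCG,HM}. Those of Theorem \ref{T3} converge to the disk.

\begin{remark}
For $\Omega$ near $\frac14$ the inequality in Theorem \ref{T1} forces $m=2$. So Theorem \ref{T2}, after translating the center of rotation to the origin, contains the main theorem of \cite{H}. It also contains the variants stated there for other $\Omega_0\in(0,\frac12)$.
\end{remark}

\begin{remark}
The threshold \eqref{sandwich} is optimal up to the constant. For the area we obtain less: rigidity holds below $\delta(1-2\Omega)^2$ and fails at $C(1-2\Omega)$, and we do not determine the optimal power. Connectedness of $\partial\cD$ is needed in Theorem \ref{T2}, because of thin-holed annuli; see \cite{XZ} for patches with many small holes.
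\end{remark}

Several ideas come from the theory of water waves. In Theorem \ref{T1} the Lyapunov--Schmidt reduction is replaced by a comparison of consecutive oscillations of the boundary. This uses an analogue of the flow force of Benjamin and Lighthill \cite{BL}. Theorem \ref{T3} follows the strategy of Plotnikov \cite{Pl} and Buffoni, Dancer and Toland \cite{BDT} (see also \cite{Ko}), in which an unbounded Morse index produces secondary bifurcations. To separate these from the turning points of the branch, we use an integrated density of states and the complexification argument of Thomas \cite{T}.

\subsection{Organization of the paper}
Theorem \ref{T1} is proved in Section 2. Section 3 deduces Theorem \ref{T2} from it. Section 4, which is independent of these two, proves Theorem \ref{T3}. The appendix states the quoted tools and proves two supporting lemmas.

\subsection{Notations}
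\begin{itemize}
\item $\eps=1-2\Omega$.
\item $B_r$ is the open disk of radius $r$ about the origin, and $\mathbb D=B_1$.
\item $\triangle$ is the symmetric difference, $|A|$ is the area of $A$, and $\chi_A$ is its characteristic function.
\item $\Psi_0$ is the relative stream function of $\mathbb D$ with angular velocity $\Omega$.
\item $C$ denotes positive constants which may change from line to line.
\end{itemize}

\section{Analysis near the Rankine vortex and the proof of Theorem \ref{T1}}

\subsection{The rescaled problem}
Choose $h>0$, set $\kappa=\eps/h$, and write $X=e^{h(y+ix)}$. Functions of $X$ become functions of $(x,y)\in\R^2$ which are $\frac{2\pi}h$-periodic in $x$. Let $R''(y)=e^{2hy}$ with $R(0)=R'(0)=0$, and put
\[
P(y)=h^{-2}\Psi_0=\kappa\,\frac{e^{2hy}-1}{4h}-R(y)\chi_{y>0},\qquad u=h^{-2}(\Psi-\Psi_0).
\]
Then
\begin{equation}\label{ueq}
\Delta u=e^{2hy}(\chi_{\cD}-\chi_{y<0}),\qquad P+u=0\ \text{ on }\partial\cD.
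\end{equation}
We call $u$ a \emph{$\delta$-flat solution} if
\[
|\cD|=\pi,\qquad 0<\eps<1,\qquad|\kappa-1|\le\delta,\qquad\{y<-\delta\}\subset\cD\subset\{y\le\delta\}.
\]
After a dilation, \eqref{sandwich} gives a $C\delta$-flat solution with $h=\eps$. The disk corresponds to $u=0$, and translations and reflections in $x$ preserve flatness. In this section $C$ is absolute, and $o(1)$ tends to $0$ with $\delta$, uniformly over all $\delta$-flat solutions.

Let $u$ be $\delta$-flat. It is bounded because $|\cD|=|\mathbb D|$, and we write $a=\|u\|_\infty$. The functions $u-R\chi_{y>0}$ in $\cD$ and $u+R\chi_{y<0}$ outside $\overline\cD$ are bounded, harmonic, and $O(\delta)$ on $\partial\cD$. Hence $a\le C\delta$. Since $|\Delta u|\le C\chi_{|y|\le\delta}$, interior estimates give $\|\nabla u\|_\infty=o(1)$. Therefore
\begin{equation}\label{mono}
\partial_y(P+u)=\tfrac12+o(1)\quad\text{for }|y|\le2\delta,
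\end{equation}
and $\cD=\{y<\eta(x)\}$ for a $C^1$ function $\eta$.

Let $\tilde u$ be a second $\delta$-flat solution with the same $h$, and let $v=u-\tilde u$. Evaluating $P+u$ at $y=\tilde\eta(x)$ and using \eqref{mono}, we get
\begin{equation}\label{etadiff}
\eta-\tilde\eta=-(2+o(1))\Big[v(x,\tilde\eta)+(\kappa-\tilde\kappa)\frac{e^{2h\tilde\eta}-1}{4h}\Big].
\end{equation}
Taking $\tilde u=0$ gives $\eta=-(2+o(1))u(x,0)$. Moreover
\begin{equation}\label{veq}
\Delta v=e^{2hy}(\chi_{y<\eta}-\chi_{y<\tilde\eta})=\partial_yG,\qquad|G(x,y)|\le C|\eta(x)-\tilde\eta(x)|.
\end{equation}
If $\kappa=\tilde\kappa$, the Calder\'on--Zygmund estimate on the squares $Q_r=[-r,r]^2$ therefore gives
\begin{equation}\label{CZ}
\|v\|_{W^{1,4}(Q_r)}\le C_r\|v\|_{L^\infty(Q_{r+1})},\qquad r\ge1.
\end{equation}
Apply this to differences of translates of $u$, and recall that $u$ is harmonic for $|y|>\delta$. We obtain $\|u_x\|_{C^{1/2}}\le C\|u_x\|_\infty$, and then by interpolation
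\begin{equation}\label{ux}
\|u_x\|_\infty\le Ca.
\end{equation}

Define the \emph{flow force}
\[
S(u)=\int_\R(u_x^2-u_y^2)\,dy-2\int_0^{\eta(x)}e^{2hy}(P+u)\,dy.
\]
It does not depend on $x$. Indeed, $u\in W^{2,4}_{loc}$, its derivatives decay exponentially as $|y|\to\infty$, and $P+u=0$ at $y=\eta$. So by \eqref{ueq}
\[
\partial_xS=2\int_\R u_x\Delta u\,dy-2\int_0^\eta e^{2hy}u_x\,dy=0.
\]

\begin{lemma}\label{lin}
Let $u_k,\tilde u_k$ be $\delta_k$-flat solutions with the same $h_k$ and $\kappa_k$, where $\delta_k\to0$. Suppose that $d_k>0$ and that $v_k=u_k-\tilde u_k$ satisfies
\begin{equation}\label{growth}
|v_k(x,y)|\le Cd_k\Big(1+\frac{|x|}{1+|y|}\Big).
\end{equation}
Then, along a subsequence, $v_k/d_k\to e^{-|y|}g(x)$ locally uniformly and in $H^1_{loc}$, where $g''+g=0$. If also $|u_k|,|\tilde u_k|\le a_k$, then along a further subsequence $(u_k+\tilde u_k)/a_k\to e^{-|y|}f(x)$ with $f''+f=0$, and
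\begin{equation}\label{Sdiff}
\frac{S(u_k)-S(\tilde u_k)}{a_kd_k}\to fg+f'g'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CZ} and harmonicity, a subsequence of $v_k/d_k$ converges locally uniformly to some $\bar v$. The gradients converge locally uniformly off $\{y=0\}$ and are bounded in $L^4_{loc}$, so they converge in $L^2_{loc}$. By \eqref{etadiff} and \eqref{veq},
\[
\Delta\bar v=-2\bar v\,\delta_{\{y=0\}},\qquad|\bar v|\le C(1+|x|).
\]
Take the Fourier transform in $x$. On $\{\xi\ne0\}$, boundedness in $y$ gives $\hat{\bar v}(\xi,y)=e^{-|\xi||y|}\hat{\bar v}(\xi,0)$, and the jump at $y=0$ gives $(|\xi|-1)\hat{\bar v}(\xi,0)=0$. Hence
\[
\bar v=e^{-|y|}g(x)+\alpha(y)+\beta(y)x,\qquad g''+g=0.
\]
Both $\alpha$ and $\beta$ are bounded solutions of $w''=-2w(0)\delta_0$, so they vanish.

Comparing $u_k$ and $\tilde u_k$ with the disk gives the assertion about $f$. Now drop the index $k$, and let $\eta_t(x)$ be the zero of $P+\tilde u+tv$ in $[-\delta,\delta]$. Then
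\[
S(u)-S(\tilde u)=\int_\R\big[(u+\tilde u)_xv_x-(u+\tilde u)_yv_y\big]dy-2\int_0^1\!\!\int_0^{\eta_t}e^{2hy}v\,dy\,dt.
\]
Average this over $0\le x\le1$ and divide by $ad$. For $|y|\ge2$, interior estimates and \eqref{growth} bound the first integrand by $Cad/y^2$. So the first term converges to the average of $f'g'-fg$. Since $\eta_t=-(2+o(1))(\tilde u+tv)(x,0)$, the second term converges to the average of $2fg$. The sum $fg+f'g'$ is constant, which proves \eqref{Sdiff}.
\end{proof}

\subsection{Flat solutions are periodic}

\begin{proposition}\label{per}
Let $u\not\equiv0$ be $\delta$-flat with $\delta$ small. Then the local maxima of $F=u(\cdot,-1)$ form a progression $x_0+T\Z$ with $T=2\pi+o(1)$. The function $u$ is $T$-periodic and even about $x_0$, and
\begin{equation}\label{profile}
a^{-1}u(x_0+x,y)=e^{-|y|}\cos x+o(1)\quad\text{locally uniformly.}
\end{equation}
The group of rotations preserving $\cD$ is $\Z_m$, where $m=\frac{2\pi}{hT}\ge2$. In particular $m\eps=1+o(1)$.
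\end{proposition}

\begin{proof}
It suffices to prove each assertion along an arbitrary sequence with $\delta\to0$.

\emph{Step 1: the amplitude is the same everywhere.} Apply Lemma \ref{lin} to arbitrary translates of $u$, with $\tilde u=0$ and $d=a$. Every limit of the translates of $u/a$ has the form $e^{-|y|}f(x)$, and $S(u)/a^2\to f^2+f'^2$ along the corresponding subsequence. By the maximum principle, $|u|$ attains the value $a$ in the strip $|y|\le\delta$. Centering the translates at such a point shows that $S(u)/a^2\to1$. Since $S$ is invariant under translation, \emph{every} limit $f$ is a translate of $\cos x$.

As $u$ is harmonic near $y=-1$, the function $eF/a$ is $o(1)$-close in $C^2$ to a translate of $\cos x$ on each interval of length $40$. So the local maxima $x_n$, $n\in\Z$, of $F$ are nondegenerate, and $T_n=x_{n+1}-x_n=2\pi+o(1)$. The functions $u_n=u(x_n+\cdot,\cdot)$ satisfy \eqref{profile} uniformly in $n$.

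\emph{Step 2: comparison of consecutive oscillations.} Let $Q=[-10,10]\times[-2,2]$ and
\[
d=\max_n\|u_{n+1}-u_n\|_{L^\infty(Q)}.
\]
The maximum exists because $u$ is $\frac{2\pi}h$-periodic, and we may assume that it is attained at $n=0$. We claim that $v=u_1-u_0$ satisfies \eqref{growth}.

Near $x=2\pi$ we have $\partial_x^2u_n(x,-1)\le-a/4$ and $|\partial_x(u_{n+1}-u_n)(x,-1)|\le Cd$. Since $\partial_xu_n(T_n,-1)=0$ for every $n$, it follows that
\begin{equation}\label{Tn}
|T_{n+1}-T_n|\le Cd/a.
\end{equation}
Given $x$, write $x_0+x=x_n+t$ with $0\le t<T_n$, so that $|n|\le C(1+|x|)$. Then
\[
v(x,y)=u_{n+1}(t+T_0-T_n,y)-u_n(t,y).
\]
By \eqref{ux} and \eqref{Tn}, $|v|\le Cd(1+|x|)$ for $|y|\le2$.

For larger $|y|$ we use that $v(\cdot,\pm1)=W'$, where $W(x)=\int_{x_0+x}^{x_1+x}u(s,\pm1)\,ds$. The numbers $I_n=\int_{x_n}^{x_{n+1}}u(s,\pm1)\,ds$ satisfy $|I_{n+1}-I_n|\le Cd$ by \eqref{Tn}, and
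\[
W(x)=I_n+\int_0^t(u_{n+1}-u_n)(s,\pm1)\,ds+O(a|T_0-T_n|).
\]
Hence $|W(x)-W(0)|\le Cd(1+|x|)$. The function $v$ is bounded and harmonic for $|y|\ge1$. Integrating by parts in the Poisson formula, we get for $|y|\ge2$
\[
|v(x,y)|\le C\int_\R\frac{|y|\,|W(s)-W(0)|}{(|y|+|x-s|)^3}\,ds\le Cd\Big(1+\frac{|x|}{|y|}\Big).
\]
This proves the claim.

Suppose that $d>0$ along a subsequence. Lemma \ref{lin} gives $v/d\to e^{-|y|}g$, and $g\not\equiv0$ because $\|v\|_{L^\infty(Q)}=d$. From $v_x(0,-1)=0$ we get $g'(0)=0$. From $S(u_1)=S(u_0)$ and \eqref{Sdiff}, with $f=2\cos x$, we get $g(0)=0$. This contradicts $g\not\equiv0$. So $d=0$, and the claim shows that $v\equiv0$. Thus $u$ has period $T=T_0$.

\emph{Step 3: evenness.} Let $v(x,y)=u_0(x,y)-u_0(-x,y)$. If $d=\|v\|_\infty>0$, this norm is attained in $Q$, and Lemma \ref{lin} produces a limit $g\not\equiv0$. But $g$ is odd and $g'(0)=0$, a contradiction.

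\emph{Step 4: the symmetry group.} Every period of $u$ permutes the $x_n$. So $m=\frac{2\pi}{hT}$ is an integer and the rotation group is $\Z_m$. Since $\Psi=0$ on $\partial\cD$ and $\nabla\cN$ is odd,
\begin{equation}\label{centroid}
0=\int_{\cD}\nabla\Psi=-\Omega\int_{\cD}X\,dX.
\end{equation}
If $m=1$, then $h=1+o(1)$ and $\eta(x_0+x)=-2a\cos x+o(a)$. This gives $|\int_{\cD}X\,dX|=(2\pi+o(1))a\neq0$, contradicting \eqref{centroid}.
\end{proof}

\subsection{Identification with the Kelvin waves}
Once $m$ is known we switch to the scale $h=1/m$. The solution is then $o(1)$-flat, and $T=2\pi$.

\begin{lemma}\label{uniq}
Let $\delta$ be small and $h=1/m$. Let $u,\tilde u$ be nonzero, $2\pi$-periodic, $\delta$-flat solutions with $x_0=\tilde x_0=0$. If $u(0,-1)=\tilde u(0,-1)$, then $u=\tilde u$ and $\kappa=\tilde\kappa$.
\end{lemma}

\begin{proof}
Let $a=\|\tilde u\|_\infty$, $v=u-\tilde u$ and $d=\|v\|_\infty+a|\kappa-\tilde\kappa|$. Suppose that $d>0$ along a sequence with $\delta\to0$. By \eqref{etadiff}, $|\eta-\tilde\eta|\le Cd$. As in Lemma \ref{lin}, we may assume that $v/d\to\bar v$ locally uniformly and that $a(\kappa-\tilde\kappa)/d\to\lambda$. Here $\bar v$ is even and $2\pi$-periodic, and $\|\bar v\|_\infty+|\lambda|=1$. Since $\tilde\eta/a\to-2\cos x$, \eqref{etadiff} and \eqref{veq} give
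\[
\Delta\bar v=-2(\bar v-\lambda\cos x)\,\delta_{\{y=0\}}.
\]
The first Fourier mode of this equation gives $\lambda=0$. Then $\bar v=Ae^{-|y|}\cos x$, and $\bar v(0,-1)=0$ gives $A=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\delta_1$ so small that Proposition \ref{per} and Lemma \ref{uniq} apply to $\delta_1$-flat solutions. Let $\cD$ be noncircular and satisfy \eqref{sandwich}. By Proposition \ref{per} its rotation group is $\Z_m$ with $m\ge2$, and $|m\eps-1|\le\tau$ if $\delta$ is small. After a rotation and a dilation, and in the scale $h=1/m$, it is $\delta_1$-flat with $x_0=0$ and $0<u(0,-1)\le C\delta$.

Now follow the curve $\mathscr C_m$, normalized to area $\pi$ and rotated so that $\eta$ has a minimum at $x=0$. Let $u_s$ be the corresponding solutions in the scale $h=1/m$, and let $[0,s_*]$ be the maximal interval on which they are $\delta_1$-flat. We have $s_*<\infty$, because \eqref{mono} gives $\partial_r\Psi\ge h/4$ on the boundary of a flat solution. For $0<s\le s_*$, evenness and \eqref{profile} show that we may take $x_0=0$.

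At $s_*$, either $\|\eta\|_\infty=\delta_1$ or $|\kappa-1|=\delta_1$. Put $a=\|u_{s_*}\|_\infty$. Then $\|\eta\|_\infty\le Ca$, so this solution is $Ca$-flat in the scale $h=\eps$. By Proposition \ref{per}, $\kappa=m\eps$ tends to $1$ as $a\to0$, uniformly in $m$. In both cases, therefore, $a\ge a_1$ for an absolute constant $a_1>0$. By \eqref{profile}, $u_{s_*}(0,-1)\ge a_1/4$.

The function $s\mapsto u_s(0,-1)$ is continuous and vanishes at $s=0$. If $\delta$ is small, it takes the value $u(0,-1)$ at some $s\in(0,s_*)$. Lemma \ref{uniq} gives $u=u_s$, so $\cD$ is a Kelvin $m$-wave. For $m=2$ the same argument applies to the family of Kirchhoff ellipses in place of $\mathscr C_2$, and shows that $\cD$ is an ellipse.
\end{proof}

\section{Quantitative estimates and the proof of Theorem \ref{T2}}

Theorem \ref{T2} follows from Theorem \ref{T1} and the next lemma. As in \cite{P,H}, we compare $\Psi$ with $\Psi_0$, but we do so locally in order to keep the dependence on $\eps$.

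\begin{lemma}
Let $\cD$ be a V-state with $0<\eps<1$ and $|\cD\triangle\mathbb D|\le\delta^2\eps^2$. If $\delta$ is smaller than an absolute constant, then $B_{1-C\delta\eps}\subset\cD\subset B_{1+C\delta\eps}$ with $C$ absolute.
\end{lemma}

\begin{proof}
For any set $E$, the integral $\int_E|X-Y|^{-1}dY$ is at most its value for the disk of area $|E|$ centered at $X$. Hence $\|\nabla(\Psi-\Psi_0)\|_\infty\le C\delta\eps$. Also $\partial_r\Psi_0\ge\frac{\eps r}2-(r-1)_+$. So on the annulus $|r-1|\le\eps/4$ we have
\[
\partial_r\Psi\ge\eps/5,\qquad|\partial_\theta\Psi|\le C\delta\eps.
\]

Suppose that $r_0e^{i\theta_0}\in\partial\cD$ and $0<\ell=|r_0-1|\le\eps/8$. The rectangle $|r-r_0|<\ell$, $|\theta-\theta_0|<\ell$ lies in this annulus, on one side of the unit circle. The zero set of $\Psi$ in it is a polar graph of slope at most $C\delta$. This graph cuts the rectangle into two connected pieces, each of area at least $\ell^2/C$ and disjoint from $\partial\cD$. The center of the rectangle is in the closure both of $\cD$ and of its exterior, so one piece lies in $\cD$ and the other outside. One of them therefore lies in $\cD\triangle\mathbb D$, and $\ell\le C_1\delta\eps$.

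Thus $\partial\cD$ misses the two annuli $2C_1\delta\eps\le\pm(r-1)\le\eps/8$. Each has area larger than $\delta^2\eps^2$, so the inner one lies in $\cD$ and the outer one lies outside. Hence $\partial\cD$ meets the region between them. Being connected, it is contained in that region.
\end{proof}

\section{Bifurcation analysis and the proof of Theorem \ref{T3}}

We first follow a branch of periodic waves in the limit $m=\infty$ and show that its Morse index per period is unbounded. We then return to finite $m$.

\subsection{The contour equation}
Write $z=x+iy$ and let
\[
K(z)=-\tfrac1{2\pi}\log|1-e^{-iz}|.
\]
This is the Green function of $-\Delta$ on the cylinder $\mathbb C/2\pi\Z$ which decays as $y\to-\infty$.

We call $\gamma=\xi+i\eta:\R\to\mathbb C$ \emph{admissible} if $\gamma(t)-t$ is $2\pi$-periodic and $C^{1,\frac12}$, $\gamma$ is injective, $\gamma'\ne0$, and
\[
\gamma(-t)=-\overline{\gamma(t)},\qquad\int_{-\pi}^\pi\eta\,dt=0.
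\]
Let $\Gamma$ be its image, and let $G_+$ and $G_-$ be the parts of the cylinder above and below $\Gamma$. Overhanging curves are allowed. Put
\[
K^\gamma\rho(t)=\int_{-\pi}^\pi K(\gamma(t)-\gamma(s))\rho(s)\,ds.
\]
For $c,\sigma>0$ and small $h$, consider the equation
\begin{equation}\label{contour}
\cF:=\sigma\gamma'-c-K^\gamma(e^{2h\eta}\gamma')=0.
\end{equation}
It parametrizes the boundary by the motion of a fluid particle, as we now explain.

For $0\le h<\frac12$ let $V(z)=\int_{G_+}K(z-z')e^{2hy'}dx'dy'$. Integration by parts gives $K^\gamma(e^{2h\eta}\gamma')=V_y-2hV-iV_x$ on $\Gamma$. So a solution of \eqref{contour} satisfies
\[
V_x\xi'+(c+V_y-2hV)\eta'=0.
\]
If $h=0$, then $V+cy$ is constant on $\Gamma$, and we let $U$ be $V+cy$ minus this constant. If $h>0$, then $2(c-2hV)e^{-2hy}$ is a constant $\kappa$ on $\Gamma$, and we let $U=V+(\kappa e^{2hy}-2c)/(4h)$. In both cases
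\begin{equation}\label{Ueq}
\Delta U=e^{2hy}(\kappa h-\chi_{G_+}),\qquad U=0\ \text{ and }\ \sigma\gamma'=U_y-iU_x\ \text{ on }\Gamma,
\end{equation}
where $\kappa h$ is read as $0$ when $h=0$.

For $h=1/m$ with $m\ge3$, the curve $X(t)=e^{h(\eta+i\xi)}$, $t\in\R/2\pi m\Z$, bounds an $m$-fold symmetric V-state $\cD$ with
\begin{equation}\label{phys}
1-2\Omega=\kappa h,\qquad\Psi(e^{h(y+ix)})=h^2U(x,y).
\end{equation}
Indeed, with these definitions $\Psi-\cN*\chi_{\cD}+\frac\Omega2|X|^2$ is harmonic, $m$-fold symmetric and $O(|X|^2\log|X|)$ at infinity. Hence it is constant.

We regard $(\gamma-t,\sigma-c)$ as the unknown, and $\cF$ as a map into the space of periodic $g\in C^{\frac12}$ with $g(-t)=\overline{g(t)}$. We have
\[
2\pi K(z-z')=y'-\log|e^{-iz}-e^{-iz'}|.
\]
So by Theorem \ref{layer}, $\cF$ is real analytic, and its last term takes values in $C^{1,\frac12}$. Iterating shows that solutions are smooth. The derivative of $\cF$ in the unknown is the isomorphism $(\dot\gamma,\dot\sigma)\mapsto\sigma\dot\gamma'+\dot\sigma\gamma'$ plus a compact operator, so it is Fredholm of index zero. We call a solution \emph{regular} if this derivative is invertible.

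\subsection{The limiting branch}
In this subsection $h=0$. The only solutions with $\eta\equiv0$ are the \emph{trivial} ones, $\gamma=t$ and $\sigma=c$.

The function $K_x$ is integrable on the cylinder. Also $\nabla^2K$ is $O(|z|^{-2})$ near the pole and decays exponentially at both ends. Hence, with absolute constants,
\begin{equation}\label{loglip}
|U_x|\le C,\qquad|\nabla U(z)-\nabla U(z')|\le C|z-z'|\log\frac e{|z-z'|}\quad\text{for }|z-z'|\le1.
\end{equation}
Let $\mathcal Q_j$ be the set of $(\gamma,\sigma,c)$ with $\sigma,c\in[1/j,j]$, $\|\gamma-t\|_{C^{1,1/2}}\le j$ and $|\gamma(t)-\gamma(s)|\ge|t-s|/j$. By \eqref{Ueq} and \eqref{loglip}, the solutions in $\mathcal Q_j$ are bounded in $C^{1,\frac34}$. So they form a compact set.

For any admissible curve, $\operatorname{Im}(\overline{\gamma'}\cF)=\frac d{dt}(V+cy)(\gamma(t))$. Consider a variation $\dot\gamma$ of a solution, with normal flux $\rho=\operatorname{Im}(\overline{\gamma'}\dot\gamma)$. It changes $V$ on $\Gamma$ by $-K^\gamma\rho$, and $\nabla U\cdot\dot\gamma=\sigma\rho$. Therefore
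\begin{equation}\label{normal}
\operatorname{Im}(\overline{\gamma'}\dot\cF)=\frac d{dt}(\sigma\rho-K^\gamma\rho).
\end{equation}
A tangential variation $\dot\gamma=p(t)\gamma'$ is a reparametrization. Together with a variation $\dot\sigma$, it gives
\begin{equation}\label{tang}
\dot\cF=(\sigma p'+\dot\sigma)\gamma'.
\end{equation}

\begin{lemma}\label{blocks}
\textup{(a)} At a regular solution, there is no nonzero even $\rho\in L^2$ of mean zero for which $\sigma\rho-K^\gamma\rho$ is constant.

\textup{(b)} On odd functions, $K^\gamma$ is self-adjoint and its largest eigenvalue is simple. The corresponding eigenfunction is positive on $(0,\pi)$, and no other eigenvalue has an eigenfunction of one sign there.
\end{lemma}

\begin{proof}
(a) Such a $\rho$ is smooth. Take $\dot\gamma=i\rho/\overline{\gamma'}$. By \eqref{normal}, $\dot\cF$ is a real even function times $\gamma'$. By \eqref{tang} we can cancel it with an odd periodic $p$ and a number $\dot\sigma$. Adding a constant $ib$ to $\dot\gamma$ does not change $\dot\cF$ and restores $\int\dot\eta=0$. We obtain an element of the kernel with normal flux $\rho+b\xi'$, so $\rho+b\xi'=0$. Taking the mean gives $b=0$, and then $\rho=0$.

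(b) If $\xi(t)=k\pi$ with $k\in\Z$, then $\gamma(2k\pi-t)=\gamma(t)$, so $t=k\pi$. Hence $0<\xi<\pi$ on $(0,\pi)$. On odd functions, $K^\gamma$ acts on $L^2(0,\pi)$ with the symmetric, square integrable kernel
\[
\frac1{4\pi}\log\frac{\cosh(\eta(t)-\eta(s))-\cos(\xi(t)+\xi(s))}{\cosh(\eta(t)-\eta(s))-\cos(\xi(t)-\xi(s))}>0.
\]
The claim is the Perron--Frobenius--Jentzsch theorem.
\end{proof}

\begin{proposition}\label{global}
There is a continuous curve of solutions, parametrized by $s\ge0$, which starts at the trivial solution with $c=\frac12$ and is not contained in any $\mathcal Q_j$. For $s>0$ we have $\eta'<0$ on $(0,\pi)$, and $\sigma$ is the largest eigenvalue of $K^\gamma$ on odd functions. The solutions are regular except for a set of $s$ without accumulation points.
\end{proposition}

\begin{proof}
We apply Theorem \ref{BT} with the cone $\mathcal K=\{\eta'\le0\text{ on }[0,\pi]\}$. The hypotheses concerning the trivial solutions are checked in Lemma \ref{local}.

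The imaginary part of \eqref{contour} is $\sigma\eta'=K^\gamma\eta'$. So at a nontrivial solution in $\mathcal K$, Lemma \ref{blocks}(b) shows that $\sigma$ is the largest odd eigenvalue and that $\eta'<0$ on $(0,\pi)$. This eigenvalue is simple and isolated, and $K^\gamma$ depends continuously on $\gamma$. Hence $\sigma$ is the largest odd eigenvalue at all nearby solutions too, and these also lie in $\mathcal K$. The same reasoning applies to the local half-branch, because $\frac12$ is the largest odd eigenvalue for $\gamma=t$.
\end{proof}

\subsection{The Morse index per period}
For $0<\mu<1$, the Green function of $-\Delta$ on functions with $v(z+2\pi)=e^{2\pi i\mu}v(z)$ is
\[
K_\mu(z)=\frac1{4\pi}\sum_{k\in\Z}\frac{e^{i(k+\mu)x-|k+\mu||y|}}{|k+\mu|}.
\]
Given an admissible $\gamma$, $\sigma>0$ and $h\ge0$, define $K_\mu^\gamma$ in the same way as $K^\gamma$, and consider the self-adjoint operator
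\[
L_\mu=\sigma e^{-2h\eta}-K_\mu^\gamma\quad\text{on }L^2(-\pi,\pi).
\]
We write $\ind$ for the number of negative eigenvalues and $\nul$ for the dimension of the kernel. For $h=0$ we set
\[
\nu(\gamma,\sigma)=\int_0^1\ind L_\mu\,d\mu.
\]

\begin{lemma}\label{ids}
The function $\nu$ is finite and continuous. If $(\gamma_m,\sigma_m)\to(\gamma,\sigma)$, and $L_\mu^{(m)}$ is the operator for $(\gamma_m,\sigma_m)$ with $h=1/m$, then
\[
\frac1m\sum_{j=1}^{m-1}\ind L^{(m)}_{j/m}\to\nu(\gamma,\sigma),\qquad\frac1m\sum_{j=1}^{m-1}\nul L^{(m)}_{j/m}\to0.
\]
\end{lemma}

\begin{proof}
With $w=e^{ix-|y|}$, summing the series gives
\begin{equation}\label{rep}
e^{-i\mu x}K_\mu(z)=\frac1{4\pi}\int_0^1\Big[\frac{e^{-\mu|y|}r^{\mu-1}}{1-rw}+\frac{\bar w\,e^{\mu|y|}r^{-\mu}}{1-r\bar w}\Big]dr.
\end{equation}
The right side is holomorphic in the strip $0<\operatorname{Re}\mu<1$. For bounded $y$, and $\operatorname{Re}\mu$ in a compact subset of $(0,1)$, it is $O(1+|\log|1-w||)$. It therefore defines a holomorphic family $A_\mu$ of Hilbert--Schmidt operators, which depends continuously on $\gamma$. For real $\mu$, multiplication by $e^{i\mu\xi}$ conjugates $A_\mu$ to $K_\mu^\gamma$.

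Let $\mu=\frac12+i\lambda$ with $\lambda\to\infty$. Then \eqref{rep} tends to zero for $w\ne1$, by the Riemann--Lebesgue lemma. By dominated convergence $\|A_\mu\|_{HS}\to0$, so $\sigma-A_\mu$ is invertible for some $\mu$ in the strip. The analytic Fredholm theorem now shows that, for $h=0$, $L_\mu$ is invertible for all but countably many $\mu\in(0,1)$. At each such $\mu$, the index and the invertibility persist under small changes of $(\mu,\gamma,\sigma,h)$.

Next, subtract from $K_\mu$ the terms $\frac{e^{i\mu x}}{4\pi\mu}$ and $\frac{e^{i(\mu-1)x}}{4\pi(1-\mu)}$, which give operators of rank one. The remainder obeys the logarithmic bound uniformly in $0<\mu<1$. So $\ind L_\mu+\nul L_\mu$ is bounded uniformly in $\mu$, and locally uniformly in $(\gamma,\sigma,h)$. All the assertions now follow by dominated convergence in $\mu$.
\end{proof}

\begin{lemma}\label{apriori}
For each integer $N$, the nontrivial solutions with $h=0$ and $\nu\le N$ lie in some $\mathcal Q_j$.
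\end{lemma}

\begin{proof}
In this proof constants may depend on $N$. By \eqref{Ueq}, $dt=\sigma\,ds/|\nabla U|$, where $ds$ is arclength on $\Gamma$.

\emph{Step 1: a lower bound for $|\nabla U|$ on $\Gamma$.} Let $z_0\in\Gamma$, $r=|z-z_0|$ and $\theta=|\nabla U(z_0)|$. Fix a nonzero $\beta\in C_c^\infty(1,2)$ and put $v_T=\beta(T^{-1}\log\frac1r)$ for $T\ge1$. Suppose that $\theta\le e^{-2T}$. Then \eqref{loglip} gives $|\nabla U|\le Cr\log\frac1r$ on the support of $v_T$. The curve $\Gamma$ meets every circle about $z_0$, so with absolute constants
\[
\int|\nabla v_T|^2=\frac CT,\qquad\int_\Gamma\frac{v_T^2}{|\nabla U|}\,ds\ge\int_0^1\frac{v_T^2\,dr}{Cr\log\frac1r}\ge\frac1C.
\]
Fix $T_0$ so that the second quantity exceeds the first for all $T\ge T_0$. The functions $v_T$ with $T=2^iT_0$, $0\le i\le N$, have disjoint supports. If $\theta\le\exp(-2^{N+1}T_0)$, then every nonzero $v$ in their span satisfies $\int_\Gamma|v|^2/|\nabla U|\,ds>\int|\nabla v|^2$.

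Extend $v$ by $v(z+2\pi)=e^{2\pi i\mu}v(z)$ and put $\rho=v\circ\gamma$. Over one period, the last inequality reads $\|\rho\|_{L^2}^2>\sigma\int|\nabla v|^2$. The Dirichlet principle, with the test function $\sigma v$, gives
\[
\langle K_\mu^\gamma\rho,\rho\rangle\ge2\sigma\|\rho\|_{L^2}^2-\sigma^2\int|\nabla v|^2>\sigma\|\rho\|_{L^2}^2.
\]
So $\ind L_\mu\ge N+1$ for every $\mu$, contradicting $\nu\le N$. Hence $|\nabla U|\ge1/C$ on $\Gamma$.

\emph{Step 2: height and length.} By Step 1 and \eqref{loglip}, there is $r_0=r_0(N)\in(0,1)$ with the following property. In the disk of radius $r_0$ about any point of $\Gamma$, the zero set of $U$ is a single arc of slope at most $\frac12$ over its central tangent. This arc is the part of $\Gamma$ in the disk. In particular $G_+$ occupies area at least $1/C$ of the disk.

Let $\overline U(y)$ be the horizontal mean of $U$, and let $I$ be the range of $\eta$. Since $|U_x|\le C$ and $U=0$ on $\Gamma$, we have $|\overline U|\le C$ on $I$. On the other hand, $-\overline U''(y)$ is the fraction of the horizontal circle at height $y$ that lies in $G_+$. So $\overline U$ is concave, and $\overline U'$ drops by at least $1/C$ on each subinterval of $I$ of length $2r_0$. These two facts force $|I|\le C$. It follows that $|\eta|\le C$, that $|\nabla V|\le C$ on $\Gamma$, and that one period of $\Gamma$ has length at most $C$.

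\emph{Step 3: the parameters.} Integrating over one period, we have
\[
\frac{2\pi}\sigma=\int_\Gamma\frac{ds}{|\nabla U|}\le C,\qquad2\pi c=\int_\Gamma|\nabla U|\,ds\ge\frac1C,
\]
where the second identity is the divergence theorem in $G_-$. Also $\sigma\gamma'=c+O(1)$, and averaging gives $\sigma=c+O(1)$. If $c\to\infty$ along a sequence, then $\gamma'\to1$ uniformly and $K^\gamma$ stays bounded on $L^2$. This is incompatible with $\sigma\eta'=K^\gamma\eta'$ and $\eta'\not\equiv0$. So $c,\sigma\le C$.

Finally, \eqref{Ueq} gives $1/C\le|\gamma'|\le C$, and \eqref{loglip} bounds $\gamma'$ in $C^{\frac12}$. The local description in Step 2 then gives $|\gamma(t)-\gamma(s)|\ge|t-s|/C$.
\end{proof}

\subsection{Symmetry breaking}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: an arc on which $\nu$ changes.} By Proposition \ref{global} and Lemma \ref{apriori}, $\nu$ is unbounded along the limiting branch. It is continuous, and the nonregular values of $s$ do not accumulate. So there is a regular nontrivial solution on the branch near which $\nu$ is not constant.

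The implicit function theorem now gives numbers $0<c_1<c_2$ and solutions $(\gamma_{c,h},\sigma_{c,h})$ of \eqref{contour}, for $c\in[c_1,c_2]$ and small $h$. They depend continuously on $(c,h)$ in every $C^k$ norm. For $h=0$ they are regular, satisfy $\eta'<0$ on $(0,\pi)$, and
\begin{equation}\label{jump}
\nu(\gamma_{c_1,0},\sigma_{c_1,0})\ne\nu(\gamma_{c_2,0},\sigma_{c_2,0}).
\end{equation}
Let $m$ be a large prime and $h=1/m$. Let $(\cD_c,\Omega_c)$ be the V-states given by \eqref{phys}, with boundary $X_c(t)$. Then $\log|X_c|=O(1/m)$ and $m(1-2\Omega_c)=2c+O(1/m)$. It suffices to find V-states without rotational symmetry arbitrarily close to this family.

\emph{Step 2: a variational formulation.} Choose coordinates $Y_c(t,q)$ near $\partial\cD_c$ in which $q$ increases outward along the normal through $X_c(t)=Y_c(t,0)$ and the area element is $dt\,dq$. For small $\varphi$, let $\cD_{c,\varphi}$ be the domain bounded by $Y_c(t,\varphi(t))$. Set
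\begin{gather*}
H=\Big\{\varphi\in C^{1,\frac12}(\R/2\pi m\Z):\int\varphi\,dt=\int\varphi\sin t\,dt=0\Big\},\\
E_c(\varphi)=\frac12\iint_{\cD_{c,\varphi}\times\cD_{c,\varphi}}\cN(X-X')-\frac{\Omega_c}2\int_{\cD_{c,\varphi}}|X|^2.
\end{gather*}
Both are invariant under the action of $\Z_m$ generated by $t\mapsto t+2\pi$.

The $L^2$ gradient of $E_c$ is the boundary value of $\Psi_\varphi=\cN*\chi_{\cD_{c,\varphi}}-\frac{\Omega_c}2|X|^2$. It is a smooth map from a neighborhood of $0$ in $C^{1,\frac12}$ to $C^{1,\frac12}$. This follows from Theorem \ref{layer} and the formula
\[
\cN*\chi_{\cD}(X)=\frac12\int_{\partial\cD}\Big(\cN(X-X')-\frac1{4\pi}\Big)(X'-X)\cdot n\,ds(X').
\]

The point $0$ is critical for $E_c|_H$, and every small critical point gives a V-state. Indeed, at such a point $\Psi_\varphi=\alpha+\beta\sin t$ on the boundary. Rotation invariance of $E_c$ gives $\oint\Psi_\varphi\,d|X|^2=0$, that is, $\beta\oint\sin t\,d|X|^2=0$. For $\varphi=0$ the last integral is $2h\int e^{2h\eta}\eta'\sin t\,dt$, which is nonzero for large $m$. So $\beta=0$ when $\varphi$ is small.

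\emph{Step 3: the Hessian.} By \eqref{Ueq} and \eqref{phys}, $\partial_q\Psi=|\nabla\Psi|/|X_c'|=\sigma e^{-2h\eta}$ on $\partial\cD_c$. So the Hessian of $E_c|_H$ at $0$ is
\[
\mathcal B_c(\rho)=\int\sigma e^{-2h\eta}\rho^2\,dt+\iint\cN(X_c(t)-X_c(s))\rho(t)\rho(s)\,dt\,ds.
\]
Complexify, and decompose according to $\rho(t+2\pi)=e^{2\pi ij/m}\rho(t)$, $0\le j<m$. The logarithmic coordinates are conformal, so the potential of $\rho$ is $-K^\gamma_{j/m}\rho$ for $j\ne0$. For $j=0$ it is $-K^\gamma\rho$ up to a constant. Thus, up to the factor $m$, the block $j\ne0$ is the form of $L_{j/m}$. The block $j=0$ is the form of $\sigma e^{-2h\eta}-K^\gamma$ on the $2\pi$-periodic functions orthogonal to $1$ and $\sin t$.

Consider this last form at $h=0$. It splits into an even and an odd part. The even part is nondegenerate by Lemma \ref{blocks}(a). The odd part is positive definite, because $\sigma-K^\gamma$ is nonnegative on odd functions and its kernel is spanned by $\eta'$, which is not orthogonal to $\sin t$. By continuity, for large $m$ the block $j=0$ is nondegenerate for all $c\in[c_1,c_2]$, with an index independent of $c$. Lemma \ref{ids} and \eqref{jump} now show that, for large $m$,
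\begin{equation}\label{disjoint}
\text{the intervals }[\ind\mathcal B_{c_i},\ \ind\mathcal B_{c_i}+\nul\mathcal B_{c_i}],\ i=1,2,\text{ are disjoint.}
\end{equation}

\emph{Step 4: reduction to finite dimensions.} Fix such an $m$. Write $H=H_1\oplus H_2$, where $H_1$ consists of the trigonometric polynomials in $H$ of degree at most $M$, and $H_2$ of the higher frequencies. The operator of $\mathcal B_c$ is multiplication by a positive function plus a compact operator. So for large $M$ it is positive definite on $H_2$ for all $c\in[c_1,c_2]$. By the Fredholm alternative, its compression to $H_2$ is invertible in the H\"older norm.

The implicit function theorem solves the $H_2$-component of the critical point equation in the form $\varphi=e+w_c(e)$, $e\in H_1$. The reduced function $g_c(e)=E_c(e+w_c(e))$ is $\Z_m$-invariant. Its Hessian at $0$ is the Schur complement of $\mathcal B_c$. It therefore has the same index and nullity as $\mathcal B_c$, and it is nondegenerate on the fixed subspace.

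By \eqref{disjoint} and Lemma \ref{fd}, there are V-states $\cD^k$ which are not $m$-fold symmetric and which converge in $C^{1,\frac12}$ to some $\cD_{c_*}$, with angular velocities converging to $\Omega_{c_*}$.

\emph{Step 5: no other symmetry.} By \eqref{centroid}, a rotation preserving $\cD^k$ fixes the origin. Suppose that infinitely many $\cD^k$ have a nontrivial rotational symmetry. Each of these has one of prime order $p_k\ne m$. Along a subsequence, $p_k$ is constant or tends to infinity. In either case $\cD_{c_*}$ is invariant under the rotation by $2\pi/(pm)$ for some $p\ge2$.

The curve $\gamma_{c_*,1/m}$ is then invariant under translation by $2\pi/p$, so it has a highest point with $\frac\pi2\le x\le\frac{3\pi}2$. This is impossible for large $m$, because the curves $\gamma_{c,0}$, $c\in[c_1,c_2]$, are highest only at $x\in2\pi\Z$. So for large $k$ the V-state $\cD^k$ has all the required properties.
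\end{proof}

\section{Appendix}

We first state two known results.

\begin{theorem}[Lanza de Cristoforis and Rossi \cite{LR}]\label{layer}
Let $k\ge1$. The map
\[
(\phi,\rho)\mapsto\int\log|\phi(\cdot)-\phi(s)|\,\rho(s)\,ds
\]
is real analytic with values in $C^{k,\frac12}$. Here $\phi$ ranges over the $C^{k,\frac12}$ embeddings of a circle in the plane, and $\rho$ over $C^{k-1,\frac12}$.
\end{theorem}

The next statement is \cite[Theorems 9.1.1 and 9.2.2]{BT}, with the compactness hypothesis in the form of \cite[Theorem 6]{CSV}.

\begin{theorem}\label{BT}
Let $\cF(c,\mathbf x)$ be a real analytic map between real Banach spaces, defined on an open set $\mathcal O$, with $\cF(c,0)=0$. Assume the following.
\begin{enumerate}
\item $\cF_{\mathbf x}$ is Fredholm of index zero at every zero of $\cF$. The set $\mathcal O$ is exhausted by closed bounded sets $\mathcal Q_j$, in each of which the zeros form a compact set.
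\item At $(c_0,0)$ the kernel of $\cF_{\mathbf x}$ is spanned by $\mathbf x_0\neq 0$, and $\cF_{c\mathbf x}\mathbf x_0$ is not in the range of $\cF_{\mathbf x}$. The parameter $c$ is not constant on the resulting local branch.
\item A closed cone $\mathcal K$ contains the local half-branch in the direction $\mathbf x_0$. A nonzero element of $\mathcal K$ lies in $\ker\cF_{\mathbf x}(c,0)$ only if $c=c_0$ and it is a positive multiple of $\mathbf x_0$. All zeros close to a zero with $\mathbf x\in\mathcal K\setminus\{0\}$ have $\mathbf x\in\mathcal K$.
\end{enumerate}
Then the half-branch extends to a continuous curve of zeros $(c(s),\mathbf x(s))$, $s\ge0$, which leaves every $\mathcal Q_j$ and has $\mathbf x(s)\in\mathcal K\setminus\{0\}$ for $s>0$. The values of $s$ at which $\cF_{\mathbf x}$ is not invertible have no accumulation point.
\end{theorem}

\subsection{The local branch}

\begin{lemma}\label{local}
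Let $h=0$. At a trivial solution of \eqref{contour}, the linearization has a kernel exactly when $c=\frac1{2k}$ for an integer $k\ge1$. The kernel is then spanned by one element, which has $\dot\eta=\cos kt$. Hypothesis \textup{(2)} of Theorem \ref{BT} holds at $c_0=\frac12$.
\end{lemma}

\begin{proof}
For $\gamma=t$ we have $K^\gamma\cos kt=\frac1{2k}\cos kt$. By \eqref{normal}, $\operatorname{Im}\dot\cF=(c\dot\eta-K^\gamma\dot\eta)'$. By \eqref{tang}, once $\dot\eta$ is given, $\operatorname{Re}\dot\cF$ determines $\dot\xi$ and $\dot\sigma$. This identifies the kernel. At $c=\frac12$ the imaginary part of every element of the range is orthogonal to $\sin t$. The mixed derivative applied to the kernel vector has imaginary part $-\sin t$, so it is not in the range.

It remains to show that $c$ is not constant. Write the curves of the local branch as graphs $y=\eta(x)$, shifted vertically to have mean zero. Define $w$ by $w\,dx=|\nabla U|\,ds$, and let $\langle\cdot\rangle$ denote the mean in $x$. Green's identity, with $e^{ky}\cos kx$ in $G_-$ and with $e^{-ky}\cos kx$ in $G_+$, gives for $k\ge1$
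\begin{equation}\label{moments}
\langle we^{k\eta}\cos kx\rangle=0,\qquad\langle(w-\tfrac1k)e^{-k\eta}\cos kx\rangle=0.
\end{equation}
Also $\langle w\rangle=c$. Use $a=2\langle\eta\cos x\rangle$ as the parameter, and expand
\[
\eta=a\cos x+a^2\eta_2+O(a^3),\qquad w=c+aw_1+a^2w_2+O(a^3),
\]
where $\eta_2,w_1,w_2$ have mean zero.

The first identity in \eqref{moments}, at order $a$, gives $w_1=-\frac12\cos x$. The second, with $k=2$ and at order $a^2$, gives
\[
\langle w_2\cos2x\rangle=2\langle w_1\cos x\cos2x\rangle=-\tfrac14.
\]
Subtracting the two identities with $k=1$ gives $\langle(2w\sinh\eta+e^{-\eta})\cos x\rangle=0$. In the expansion of this expression, the terms containing $\eta_2$ cancel, and so do those containing $\langle\cos^4x\rangle$. What remains is
\[
a(c-\tfrac12)+a^3\langle w_2\cos2x\rangle=O(a^4).
\]
Thus $c=\frac12+\frac14a^2+O(a^3)$.
\end{proof}

\subsection{A finite-dimensional bifurcation lemma}

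\begin{lemma}\label{fd}
Let $m$ be prime, and let $\Z_m$ act orthogonally on $\R^d$. Let $g_c$, $c\in[c_1,c_2]$, be smooth invariant functions near $0$, continuous in $c$ in the $C^2$ norm, with $\nabla g_c(0)=0$. Suppose that the Hessians $\mathcal B_c$ at $0$ are nondegenerate on the fixed subspace and satisfy \eqref{disjoint}. Then there are $c^k\in[c_1,c_2]$ and critical points $e^k\to0$ of $g_{c^k}$ which are not fixed by $\Z_m$.
\end{lemma}

\begin{proof}
By nondegeneracy, $0$ is the only fixed critical point in a ball independent of $c$. If the conclusion fails, then $0$ is the only critical point in a smaller closed ball, for every $c$.

We use three standard facts about the critical groups $C_q(g_c,0)$ of an isolated critical point \cite[Chapter 8]{MW}. They are independent of $c$ in this situation. They vanish unless $\ind\mathcal B_c\le q\le\ind\mathcal B_c+\nul\mathcal B_c$. The alternating sum of their dimensions is the degree of $\nabla g_c$ on the ball. By \eqref{disjoint}, all these groups vanish, so the degree is $0$.

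Now add to $g_c$ a small multiple of the squared distance to the fixed subspace, chosen so that $0$ becomes nondegenerate. The degree is unchanged, and $0$ contributes $\pm1$ to it. All other zeros of the gradient lie in the open set where $\Z_m$ acts freely. Passing to the quotient shows that they contribute a multiple of $m$. So the degree is congruent to $\pm1$ modulo $m$, a contradiction.
\end{proof}

\end{document}
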